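\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Short Proof of Pointwise Wave Decay]{A short proof of pointwise wave decay on asymptotically flat stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Morgan. It concerns stationary $(1+3)$-dimensional spacetimes whose metric differs from the Minkowski metric by $O(|x|^{-\kappa})$ with $\kappa\ge2$, and it says that weak local energy decay forces waves to decay like $\la t\ra^{-1}\la t-|x|\ra^{-\kappa-1}$. We write the wave equation as an integral equation using the flat fundamental solution, and we commute it with dyadic cutoffs in retarded time. The theorem then follows from two elementary estimates for the flat wave operator. The proof needs no resolvent, no asymptotic expansion, no elliptic theory and no change of coordinates.
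\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which waves decay on a stationary background that is nearly flat far away. Let $r=|x|$. On Minkowski space, a wave with compactly supported data leaves every compact set in finite time, by the sharp Huygens principle. A perturbation of size $r^{-1}$ produces the $t^{-3}$ tail predicted by Price \cite{price}, and Tataru \cite{tat} derived this upper bound from weak local energy decay. Morgan \cite{mor} proved that a perturbation of size $r^{-\kappa}$, for an integer $\kappa\ge2$, leads to the rate $t^{-\kappa-2}$. Our purpose is to give a short, self-contained proof of Morgan's theorem. Table \ref{table} compares it with the existing approaches.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|p{9.2cm}|}
\hline
 & \textsc{Main Steps}\\
\hline
\cite{mor}, \cite{mw} & Expansion of the resolvent at zero and at low frequency; high frequency bounds; Fourier inversion\\
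\hline
\cite{looi} & Improved bounds for derivatives; iterated one-dimensional reduction in several regions; conversion of decay in $r$ to decay in $t$\\
\hline
\cite{lukoh} & Expansion in higher radiation fields; Minkowskian profiles; inversion of the stationary operator\\
\hline
\textbf{This paper} & One commutator identity and two bounds for the flat propagator\\
\hline
\end{tabular}
\end{center}
\caption{Routes to the $t^{-\kappa-2}$ Decay Rate}
\label{table}
\end{table}

The proof in \cite{mor} follows \cite{tat} and takes place on the Fourier side. Morgan and Wunsch \cite{mw} treated non-integer $\kappa$, with an arbitrarily small loss, by adapting the low frequency analysis of Hintz \cite{hintz}. The closest earlier proof to ours is that of Looi \cite{looi}, which works in physical space and extends the iteration of Metcalfe, Tataru and Tohaneanu \cite{mtt}. Luk and Oh \cite{lukoh} developed a general theory of late time tails which also accounts for this rate. Both \cite{looi} and \cite{lukoh} cover nonstationary backgrounds, which we do not consider.

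Several of our tools are borrowed. The commutation of vector fields with weak local energy decay, and the Sobolev inequality in Lemma \ref{sob}, follow \cite{mtt}. Bony and H\"afner \cite{bh} combined Huygens' principle with the resolvent identity to obtain slower rates of the same kind, and \eqref{invert} below is a form of that identity. Deducing space-time bounds from Huygens' principle and the energy inequality goes back to \cite{ss} and \cite{kss}. Measuring integrated decay in retarded time is central to \cite{dr}. Lemma \ref{kernel} is a relative of H\"ormander's $L^1$--$L^\infty$ inequality \cite{hor}. Finally, the principle that an inverse inherits off-diagonal decay is familiar from Wiener-type lemmas; see \cite{jaf}, and \cite{bg} for wave equations with potentials. To our knowledge, the reduction of the theorem to Propositions \ref{near} and \ref{far} is new.

\subsection{The Wave Equation}
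Let $\m=\mathrm{diag}(-1,1,1,1)$ and $\Box=-\partial_t^2+\Delta$. We use $\nabla$ for spatial derivatives and $\partial$ for space-time derivatives. Given a Lorentzian metric $\g$ and a potential $V$, set
\[
P=\Box_\g+V,\qquad \Box_\g=|\g|^{-1/2}\partial_\alpha|\g|^{1/2}\g^{\alpha\beta}\partial_\beta ,
\]
and consider the problem
\begin{equation}\label{cauchy}
Pu=f,\qquad u(0)=u_0,\qquad \partial_tu(0)=u_1 .
\end{equation}

\subsection{Energy Estimates}
Let $\rr=(1+r^2)^{1/2}$. The letters $\rho,R,U,W$ always denote elements of $\{1,2,4,\dots\}$, and $A_\rho=\{x:\rho\le\rr\le2\rho\}$. The local energy norms are
\[
\|u\|_{LE}=\sup_\rho\rho^{-1/2}\|u\|_{L^2(\R_+\times A_\rho)},\qquad
\|f\|_{LE^*}=\sum_\rho\rho^{1/2}\|f\|_{L^2(\R_+\times A_\rho)},
\]
and $\|u\|_{LE^1}=\|\partial u\|_{LE}+\|\rr^{-1}u\|_{LE}$. Summing over all space-time derivatives of order at most $N$ gives the norms $LE^{1,N}$ and $LE^{*,N}$.

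\begin{definition}
Weak local energy decay holds if, for every $N\ge0$, solutions of \eqref{cauchy} obey
\begin{equation}\label{wled}
\|u\|_{LE^{1,N}}\lesssim_N\|\nabla u_0\|_{H^{N+3}}+\|u_1\|_{H^{N+3}}+\|f\|_{LE^{*,N+3}} .
\end{equation}
\end{definition}

This is the estimate assumed in \cite{mor}. We use it only with $u_0=u_1=0$.

\subsection{Vector Fields and Function Spaces}
We work with the translations $\partial$, the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, and the scaling field $S=t\partial_t+r\partial_r$. A \emph{word} $\Gamma$ is a finite, possibly empty, product of these fields. Its weight $|\Gamma|$ counts $1$ for each translation and $4$ for each rotation or scaling. We put
\[
\|h\|_n=\sum_{|\Gamma|\le n}\|\Gamma h\|_{LE^1},\qquad \|f\|_n^*=\sum_{|\Gamma|\le n}\|\Gamma f\|_{LE^*}.
\]
The data are measured, as in \cite{mor}, by
\[
\|\varphi\|_{Z^{n,q}}=\sup_{|\alpha|+|J|+k\le n}\ \sum_\rho\rho^{q+1/2}\|\nabla^\alpha\Omega^J(r\partial_r)^k\varphi\|_{L^2(A_\rho)} .
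\]
A smooth function $a(x)$ lies in the symbol class $S(r^q)$ if $|\nabla^\alpha a|\lesssim_\alpha\rr^{q-|\alpha|}$ for all $\alpha$.

\subsection{Statement of Main Theorem}
Fix a real number $\kappa\ge2$ and a smooth Lorentzian metric $\g$ on $\R^{1+3}$.

\medskip
\noindent\underline{Metric Assumptions}
\begin{enumerate}
\item The coefficients of $\g$ do not depend on $t$.
\item Each level set of $t$ is space-like.
\item In Cartesian coordinates, $\g_{\alpha\beta}-\m_{\alpha\beta}\in S(r^{-\kappa})$.
\end{enumerate}

\begin{theorem}\label{main}
Suppose that $\g$ satisfies Assumptions 1--3, that $V\in S(r^{-\kappa-2})$, and that \eqref{wled} holds. Let $\nu\ge10\kappa+114$ be an integer. Then the solution of \eqref{cauchy} with $f=0$ satisfies
\begin{equation}\label{decay}
|\partial_t^ju(t,x)|\lesssim\frac{\|u_0\|_{Z^{\nu+1,\kappa}}+\|u_1\|_{Z^{\nu,\kappa+1}}}{\la t+r\ra\la t-r\ra^{\kappa+1+j}},\qquad t\ge0,\quad j=0,1 .
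\end{equation}
\end{theorem}

This contains the main theorem of \cite{mor}. There it is also assumed that $\kappa$ is an integer, that $\nu\ge31\kappa+168$, that the nonradial parts of $\g-\m$ and $V$ are dyadically summable symbols, and that uniform energy bounds hold. The bounds in \cite{mor} are stated in normalized coordinates. These form one particular system in which Assumptions 1--3 hold. They differ from the given coordinates by bounded shifts of $t$ and $r$, which change the weights in \eqref{decay} by bounded factors only, so the theorem may be read in either system. For general symbols and real $\kappa$, the rates \eqref{decay} already appear in \cite{looi}.

\subsection{Cutoff Functions}
Define the \emph{retarded time} $\tau=t-\rr$. Fix a smooth function $\phi$ supported in $[\frac12,2]$ such that $\sum_U\phi(s/U)=1$ for $s\ge1$. We localize in $\tau$ and in $r$ with
\[
\phi_U=\phi(\tau/U),\qquad \beta_\rho=\phi(\rr/\rho).
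\]
Vector fields turn $\phi_U$ into slightly more general functions. A \emph{cutoff at scale $U$} is a finite sum
\[
\psi=\psi_0(\tau/U)+U^{-1}\sum_{i\ge1}b_i(x)\psi_i(\tau/U),
\]
where the $\psi_i$ are fixed smooth functions supported in $[\frac12,2]$, and the $b_i$ are bounded in $S(r^0)$ uniformly in $U$. We have $\partial\tau\in S(r^0)$, $\Omega\tau=0$ and $S\tau=\tau+\rr^{-1}$. Hence $\partial\psi$, $\Omega\psi$, $S\psi$ and $U\partial_t\psi$ are again cutoffs at scale $U$, and
\begin{equation}\label{psi}
|\psi-\psi_0(\tau/U)|+|\partial\psi|\lesssim U^{-1},\qquad |\partial^2\psi|\lesssim U^{-1}\big(U^{-1}+\rr^{-1}\big).
\end{equation}
Throughout, $\psi$ denotes such a cutoff. Implicit constants never depend on $\rho,R,U$ or $W$.

\subsection{Argument Summary}
Let $G$ be the forward solution operator of $\Box$, and let $K=G(P-\Box)$. After localizing the data, we deal with a function $v$ such that $Pv$ has compact support. By Huygens' principle, $(1+K)v=GPv$ vanishes for large $\tau$. So for large $U$ the pieces $v_U=\phi_Uv$ satisfy
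\begin{equation}\label{identity}
(1+K)v_U=\sum_W[K,\phi_U]v_W .
\end{equation}
Weak local energy decay lets us invert $1+K$, with a loss of derivatives. On the right side, the terms with $W\gg U$ vanish by causality. The terms with $W\approx U$ gain a factor $U^{-1/2}$, because $\phi_U$ varies slowly. The terms with $W\ll U$ gain $U^{-\kappa-3/2}W^{3/2}$, because only the coefficients in $r\gtrsim U$ contribute to them. Iteration shows that the local energy norm of $v_U$ is $O(U^{-\kappa-3/2})$. A single Sobolev inequality then gives \eqref{decay} in all regions at once.

\medskip
\noindent\underline{Outline of the Paper}
\begin{itemize}
\item Section 2: Invert $1+K$ and prove the Sobolev inequality.
\item Section 3: Bound the terms of \eqref{identity} with $W\approx U$.
\item Section 4: Bound the terms with $W\ll U$. This step determines the decay rate.
\item Section 5: Iterate and deduce Theorem \ref{main}.
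\end{itemize}

\section{Preliminary Results on the Local Energy Norms}

Let $\cC$ be the space of smooth functions on $\R^{1+3}$ which vanish for $\tau\le0$. The inverse of $\Box$ on $\cC$ is
\begin{equation}\label{G}
Gf(t,x)=-\frac1{4\pi}\int_{\R^3}\frac{f(t-|x-y|,y)}{|x-y|}\,dy .
\end{equation}
If $t-s=|x-y|$, then $\tau(t,x)-\tau(s,y)=|x-y|-\la x\ra+\la y\ra$, which lies in $[0,2\la y\ra]$. Thus Huygens' principle takes the form
\begin{equation}\label{huy}
\supp f\subset\{a\le\tau\le b,\ \rr\le2\rho\}\quad\Longrightarrow\quad\supp Gf\subset\{a\le\tau\le b+4\rho\}.
\end{equation}
We also use Poincar\'e's inequality in $t$, for fixed $x$. If $h\in\cC$ vanishes for $\tau\le a$, it gives
\begin{equation}\label{poin}
\|\mathbf 1_{\{\tau\le a+\ell\}}h\|_{LE}\le\ell\,\|\partial_th\|_{LE},\qquad \ell>0.
\end{equation}

Let $\cQ$ be the class of operators
\[
Q=\sum_{|\gamma|\le2}a_\gamma(x)\partial^\gamma,\qquad a_\gamma\in S(r^{|\gamma|-\kappa-2}).
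\]
By the product rule, each $Q\in\cQ$ can also be written as $Qh=\sum\partial^\gamma(a_\gamma h)$, with new coefficients in the same classes. Our assumptions give $P=\Box+Q_0$ with $Q_0\in\cQ$, so $K=GQ_0$. Since $\kappa\ge2$, every $Q\in\cQ$ satisfies $|Qh|\lesssim\rr^{-2}(|\partial^2h|+|\partial h|+\rr^{-1}|h|)$. Therefore
\begin{equation}\label{Q}
\|Qh\|_{L^2(\R_+\times A_\rho)}\lesssim\rho^{-3/2}\|h\|_1,\qquad \|Qh\|_{LE^*}\lesssim\|h\|_1 .
\end{equation}

The next lemma reduces most of our estimates to the case with no vector fields.

\begin{lemma}\label{comm}
Let $B$ be an operator of one of the types $\psi$, $Q$, $[GQ,\psi]$, $\psi GQ$ or $\partial_t\psi GQ$, where $Q\in\cQ$. For every word $\Gamma$, the operator $\Gamma B$ is a finite sum of terms $B'\Gamma'$, with $B'$ of the same type as $B$ and $\Gamma'$ a subword of $\Gamma$.
\end{lemma}

\begin{proof}
Let $L$ be one of $\partial,\Omega,S$. Then $[L,\psi]=L\psi$ is a cutoff at scale $U$, and $[L,Q]\in\cQ$. Translations and rotations commute with $G$ and $\partial_t$, while $[S,G]=2G$ and $[S,\partial_t]=-\partial_t$. Since $[L,\cdot\,]$ is a derivation, $[L,B]$ is a sum of operators of the same type as $B$. Now induct on the length of $\Gamma$.
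\end{proof}

For $h\in\cC$, the bounds \eqref{psi} and \eqref{poin} give $\|(\partial\psi)h\|_{LE}\lesssim\|\partial_th\|_{LE}$. Combining this with \eqref{Q} and Lemma \ref{comm}, we get
\begin{equation}\label{basic}
\|\psi h\|_n\lesssim\|h\|_n,\qquad \|Qh\|_n^*\lesssim\|h\|_{n+1},\qquad h\in\cC .
\end{equation}

The hypothesis \eqref{wled} enters only through the following proposition.

\begin{proposition}
For $h\in\cC$ and $n\ge0$,
\begin{align}
\|h\|_n&\lesssim\|Ph\|^*_{n+3},\label{led}\\
\|h\|_n&\lesssim\|(1+K)h\|_{n+4}.\label{invert}
\end{align}
\end{proposition}

\begin{proof}
A word of weight at most $n$ is a linear combination of words $\partial^\alpha\Lambda$, where $\Lambda$ is a product of $m$ rotations and scalings and $|\alpha|\le n-4m$. Both $P\Omega-\Omega P$ and $PS-(S+2)P$ belong to $\cQ$. Hence
\[
P\Lambda=\tilde\Lambda P+\sum Q'\Lambda',
\]
where $\tilde\Lambda$ is $\Lambda$ with $S$ replaced by $S+2$, each $Q'$ is in $\cQ$, and each $\Lambda'$ is a product of fewer than $m$ rotations and scalings. The function $\Lambda h$ has zero Cauchy data at $t=0$, so \eqref{wled} and \eqref{Q} give
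\[
\|\Lambda h\|_{LE^{1,n-4m}}\lesssim\|Ph\|^*_{n+3}+\sum\|\Lambda'h\|_{LE^{1,n-4(m-1)}} .
\]
Induction on $m$ proves \eqref{led}.

Now let $w=(1+K)h$. Then $PKh=Q_0h+Q_0Kh=Q_0w$. By \eqref{led} and \eqref{basic}, $\|Kh\|_n\lesssim\|w\|_{n+4}$. Since $h=w-Kh$, this proves \eqref{invert}.
\end{proof}

\begin{lemma}\label{sob}
If $h\in\cC$ is supported in $\{\tau\le2U\}$, then $|h(t,x)|\lesssim t^{-1}U^{1/2}\|h\|_{12}$ for $t>0$.
\end{lemma}

\begin{proof}
Let $x\in A_\rho$. At each fixed time,
\[
|h(t,x)|^2\lesssim\rho^{-2}\sum_{|\Gamma|\le8}\int_{\la y\ra\approx\rho}|\Gamma h|\,\big(|\nabla\Gamma h|+\rho^{-1}|\Gamma h|\big)(t,y)\,dy .
\]
For $r\le1$ this is the embedding $H^2\subset L^\infty$ on a ball. For $r\ge1$ it follows from $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$ and the fundamental theorem of calculus on $[r,2r]$, applied to $|\Omega^Jh|^2$ with $|J|\le2$. Along the ray through $(t,x)$ we also have
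\[
|h(t,x)|^2\lesssim\int_1^2\big(|h|^2+|Sh|^2\big)(\lambda t,\lambda x)\,d\lambda .
\]
Apply the first inequality to $h$ and $Sh$ inside this integral, and substitute $s=\lambda t$. By the definition of $LE^1$ and \eqref{poin}, the space-time $L^2$ norm of $\Gamma h$ over $\{\la y\ra\approx\rho\}$ is $O\big(\rho^{1/2}\min(\rho,U)\|\Gamma h\|_{LE^1}\big)$. So Cauchy--Schwarz yields
\[
|h(t,x)|^2\lesssim t^{-1}\min(1,U/\rho)\,\|h\|_{12}^2 .
\]
On the support of $h$ we have $t\le2U+2\rho$, and hence $\min(1,U/\rho)\lesssim U/t$.
\end{proof}

\section{The Commutator Estimate}

By \eqref{huy}, a source at radius $\rho$ spreads in retarded time by only $O(\rho)$. A cutoff at scale $U$ varies by $O(\rho/U)$ over such an interval, so it nearly commutes with $G$.

\begin{lemma}\label{flat}
If $f\in\cC$ is supported in $\{\rr\le2\rho\}$, then
\[
\|Gf\|_{LE^1}\lesssim\rho\,\|f\|_{L^2},\qquad \|[G,\psi]f\|_{LE^1}\lesssim\min(1,\rho/U)\,\rho\,\|f\|_{L^2}.
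\]
\end{lemma}

\begin{proof}
Use a smooth partition of unity to write $f=\sum_{k\ge0}f_k$, with $f_k$ supported in $\{|\tau-k\rho|\le\rho\}$. By \eqref{huy}, both $Gf_k$ and $[G,\psi]f_k$ are supported in $\Sigma_k=\{|\tau-k\rho|\le5\rho\}$. These sets have bounded overlap, so $\|\sum w_k\|_{LE^1}^2\lesssim\sum\|w_k\|_{LE^1}^2$ whenever $\supp w_k\subset\Sigma_k$. We may therefore assume that $f=f_k$.

Now $f$ is supported in a time interval of length $4\rho$. The flat energy inequality and Hardy's inequality give
\[
\|\partial Gf(t)\|_{L^2(\R^3)}+\|\rr^{-1}Gf(t)\|_{L^2(\R^3)}\lesssim\|f\|_{L^1_tL^2_x}\lesssim\rho^{1/2}\|f\|_{L^2}.
\]
The part of $\Sigma_k$ above an annulus $A_{\rho'}$ lies in a time interval of length $10\rho+\rho'\lesssim\rho\rho'$. Squaring and integrating over this interval proves the first bound.

If $\rho\ge U$, the second bound follows from the first and \eqref{basic}. If $\rho<U$, let $\tilde\psi=\psi-\psi_0(k\rho/U)$. By \eqref{psi}, we have $|\tilde\psi|+\rho|\partial\tilde\psi|\lesssim\rho/U$ on $\Sigma_k$. Then \eqref{poin}, with $\ell=10\rho$, shows that $\|\tilde\psi Gf\|_{LE^1}\lesssim(\rho/U)\|Gf\|_{LE^1}$. Since $[G,\psi]f=G(\tilde\psi f)-\tilde\psi Gf$, the first bound completes the proof.
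\end{proof}

\begin{proposition}\label{near}
For $Q\in\cQ$ and $h\in\cC$,
\[
\|[GQ,\psi]h\|_n\lesssim U^{-1/2}\|h\|_{n+1}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{comm} we may take $n=0$. We have
\[
[GQ,\psi]h=\sum_\rho G\big(\beta_\rho[Q,\psi]h\big)+\sum_\rho[G,\psi](\beta_\rho Qh).
\]
By \eqref{psi},
\[
|[Q,\psi]h|\lesssim U^{-1}\rr^{-2}\big(|\partial h|+\rr^{-1}|h|+U^{-1}\mathbf 1_{\{\tau\le2U\}}|h|\big),
\]
so \eqref{poin} gives $\|\beta_\rho[Q,\psi]h\|_{L^2}\lesssim U^{-1}\rho^{-3/2}\|h\|_0$. Together with \eqref{Q} and Lemma \ref{flat}, this yields
\[
\|[GQ,\psi]h\|_{LE^1}\lesssim\sum_\rho\min(1,\rho/U)\,\rho^{-1/2}\|h\|_1\lesssim U^{-1/2}\|h\|_1 .\qedhere
\]
\end{proof}

\section{The Tail Estimate}

We next consider sources whose retarded time is much smaller than that of the observer. On the support of such a source, $S$ is transversal to the observer's backward light cone. We can therefore integrate by parts until the singularity of the fundamental solution has disappeared. Write $X=(t,x)$ and $Y=(s,y)$, and let $J(X)=\{Y:|x-y|\le t-s\}$ be the solid backward cone.

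\begin{lemma}\label{kernel}
Fix $X$ with $t>r$. If $f\in\cC$ is supported in $\{0\le s-|y|\le\frac12(t-r)\}$, then
\[
|\partial^\alpha Gf(X)|\lesssim_\alpha\frac1{t\,(t-r)^{1+|\alpha|}}\sum_{i\le|\alpha|+1}\int_{J(X)}|S^if|\,dY .
\]
\end{lemma}

\begin{proof}
Let $\sigma(X)=t^2-r^2$, $q=\sigma(X-Y)$ and $D=\sigma(X)-\sigma(Y)$. In this proof $S$ acts in the variable $Y$. Expanding $q$ shows that
\[
Sq=q-D .
\]
On the compact set $J(X)\cap\supp f$ we have $|y|\le s\le t$ and $s+|y|\le t+r$. Hence $0\le\sigma(Y)\le\frac12\sigma(X)$ there. Since $S\sigma(Y)=2\sigma(Y)$, it follows that on this set
\begin{equation}\label{D}
|S^i(D^{-1})|\lesssim_i\sigma(X)^{-1}\le\frac1{t(t-r)} .
\end{equation}

Let $H$ be the Heaviside function. Let $H_k$ be the distribution on $\{Y\ne X\}$ which equals $H^{(k)}(q)$ for $s<t$ and vanishes outside $J(X)$. It is well defined because $dq\ne0$ for $Y\ne X$. Note that $H_0=\mathbf 1_{J(X)}$. Since $X\notin\supp f$, formula \eqref{G} reads $Gf(X)=-\frac1{2\pi}\la H_1,f\ra$, and the same holds at nearby points. By the chain rule,
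\[
\partial^\alpha Gf(X)=\sum_{|\alpha|/2\le k\le|\alpha|}\la H_{k+1},p_kf\ra ,
\]
where $p_k$ is a homogeneous polynomial of degree $2k-|\alpha|$ in $X-Y$. In particular, $|S^ip_k|\lesssim t^{2k-|\alpha|}$ on $J(X)\cap\supp f$.

The identity $qH^{(k+1)}(q)=-kH^{(k)}(q)$ and the formula for $Sq$ give $(S+k)H_k=-DH_{k+1}$. The transpose of $S$ is $-S-4$. So for smooth $\varphi$ supported in $\supp f$,
\[
\la H_{k+1},\varphi\ra=\la H_k,(S+4-k)(D^{-1}\varphi)\ra .
\]
We use this $k+1$ times to descend to $H_0$, and then apply \eqref{D}:
\[
|\la H_{k+1},p_kf\ra|\lesssim\frac{t^{2k-|\alpha|}}{t^{k+1}(t-r)^{k+1}}\sum_{i\le k+1}\int_{J(X)}|S^if|\,dY .
\]
Since $t-r\le t$, the prefactor is largest when $k=|\alpha|$. This proves the lemma.
\end{proof}

\begin{proposition}\label{far}
Let $Q\in\cQ$ and $W\le U/16$. If $h\in\cC$ is supported in $\{\tau\le2W\}$, then
\[
U^j\|\partial_t^j(\psi GQh)\|_n\lesssim U^{-\kappa-3/2}W^{3/2}\|h\|_{n+20},\qquad j=0,1 .
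\]
\end{proposition}

\begin{proof}
By Lemma \ref{comm} we may take $n=0$. Putting the derivatives in $Q$ on the left, we write
\[
GQh=\sum_{|\gamma|\le2}\sum_\rho\partial^\gamma Gf_{\gamma\rho},\qquad f_{\gamma\rho}=\beta_\rho a_\gamma h .
\]
Fix $X$ with $U/2\le\tau(X)\le2U$, so that $U/2\le t-r\le3U$. By \eqref{huy}, the terms with $\rho\le U/16$ vanish near $X$. Lemma \ref{kernel} applies to the others, because $0\le s-|y|\le3W\le U/4$ on $\supp h$.

We first bound the volume of $J(X)\cap\supp f_{\gamma\rho}$. Write $x=r\omega$ with $|\omega|=1$. On this set,
\[
r-y\cdot\omega\le|x-y|\le t-s\le t-|y| ,
\]
so $|y|-y\cdot\omega\le3U$. As $|y|\le2\rho$, we get $|y|^2-(y\cdot\omega)^2\le12U\rho$. Thus $y$ lies in a cylinder of volume $O(U\rho^2)$. For each $y$, the variable $s$ lies in an interval of length $2W$. The set therefore has volume $O(WU\rho^2)$.

By \eqref{poin}, $\|S^ih\|_{LE}\lesssim W\|h\|_{20}$ for $i\le5$. For these $i$, Cauchy--Schwarz gives
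\[
\int_{J(X)}|S^if_{\gamma\rho}|\,dY\lesssim(WU\rho^2)^{1/2}\rho^{|\gamma|-\kappa-2}\rho^{1/2}W\|h\|_{20}
=U^{1/2}W^{3/2}\rho^{|\gamma|-\kappa-1/2}\|h\|_{20}.
\]
The exponent of $\rho$ is negative, so the sum over $\rho>U/16$ is $O(U^{|\gamma|-\kappa}W^{3/2}\|h\|_{20})$. Lemma \ref{kernel} now shows that
\[
|\partial^\alpha GQh(X)|\lesssim t^{-1}U^{-|\alpha|}M\quad\text{for }|\alpha|\le2,\qquad M:=U^{-\kappa-1}W^{3/2}\|h\|_{20}.
\]

Let $w=U^j\partial_t^j(\psi GQh)$. Both $\psi$ and $U\partial_t\psi$ satisfy \eqref{psi}, so $|w|+U|\partial w|\lesssim M/t$. The part of $\supp w$ above $A_\rho$ has volume $O(U\rho^3)$, and $t\gtrsim U+\rho$ there. Hence
\[
\|w\|_{LE^1}\lesssim\sup_\rho\ \rho^{-1/2}(U\rho^3)^{1/2}\Big(\frac1U+\frac1\rho\Big)\frac M{U+\rho}=U^{-1/2}M .\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

\subsection{Localizing the Data}
Define
\[
E_R(u_0,u_1)=\sum_{|\alpha|\le\nu+1}R^{|\alpha|-1}\|\nabla^\alpha u_0\|_{L^2}+\sum_{|\alpha|\le\nu}R^{|\alpha|}\|\nabla^\alpha u_1\|_{L^2}.
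\]
We have $r^2\partial_j=x_j\,r\partial_r+\sum_ix_i\Omega_{ij}$. So for $r\ge1$, the operator $r^{|\alpha|}\nabla^\alpha$ is a combination, with bounded coefficients, of the operators $\Omega^J(r\partial_r)^k$ with $|J|+k\le|\alpha|$. Consequently
\[
\sum_RR^{\kappa+3/2}E_R(\beta_Ru_0,\beta_Ru_1)\lesssim\|u_0\|_{Z^{\nu+1,\kappa}}+\|u_1\|_{Z^{\nu,\kappa+1}} .
\]
By standard hyperbolic theory, the solution depends continuously in $C^1_{loc}$ on its data in $H^{\nu+1}\times H^\nu$. By linearity and approximation, it is therefore enough to consider smooth data supported in $\{R/3\le\rr\le3R\}$ with $E_R(u_0,u_1)\le1$, and to prove \eqref{decay} with numerator $R^{\kappa+3/2}$.

Since $P$ is stationary, we may pose these data at time $t_0=C_0R$, where $C_0$ is a large constant. Assumptions 2 and 3 imply that causal curves satisfy $|dx/dt|\le1+C\rr^{-2}$. Along such a curve, the function $\int_0^r(1+C\la s\ra^{-2})^{-1}ds=r+O(1)$ changes at rate at most $1$. By finite speed of propagation, $u$ is supported in $\{\rr\le t-t_0+3R+O(1)\}$ for $t\ge t_0$.

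We also solve backward for a time $cR$, with $c>0$ so small that $u$ stays supported in $\{R/4\le\rr\le4R\}$. On this annulus, in the variables $(t/R,x/R)$, the operator $R^2P$ is uniformly hyperbolic and has coefficients bounded in $C^\infty$, uniformly in $R$. The standard energy estimate on a bounded time interval gives, after rescaling,
\begin{equation}\label{local}
\|\partial^\alpha u(t)\|_{L^2(\R^3)}\lesssim R^{1-|\alpha|},\qquad |\alpha|\le\nu+1,\quad t_0-cR\le t\le t_0 .
\end{equation}

Let $v=\eta((t-t_0)/R)\,u$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,-c]$ and $\eta=1$ on $[0,\infty)$. Then $v=u$ for $t\ge t_0$. If $C_0$ is large enough, $v$ is supported in $\{\tau\ge R\}$. The source $F=Pv=[P,\eta]u$ is supported where $t_0-cR\le t\le t_0$ and $R/4\le\rr\le4R$. By \eqref{local}, $\|\partial^\alpha F\|_{LE^*}\lesssim R^{-|\alpha|}$ for $|\alpha|\le\nu$. The coefficients of $\Omega$ and $S$ are $O(R)$ on $\supp F$, so $\|F\|^*_{\nu-1}+R\|\partial_tF\|^*_{\nu-1}\lesssim1$. Applying \eqref{led} to $v$ and $\partial_tv$, we find
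\[
\|v\|_{\nu-4}+R\|\partial_tv\|_{\nu-4}\lesssim1 .
\]

Now set
\[
v_U=\phi_Uv,\qquad e_n(U)=\|v_U\|_n+U\|\partial_tv_U\|_n .
\]
Then $v=\sum_Uv_U$, and $v_U=0$ for $U<R$. By \eqref{basic},
\begin{equation}\label{start}
\|v_U\|_{\nu-4}\lesssim1,\qquad e_{\nu-4}(U)\lesssim U/R .
\end{equation}

\subsection{Decay in Retarded Time}
Applying $G$ to $Pv=F$ gives $(1+K)v=GF$. By \eqref{huy}, there is a constant $C_1$ such that $\phi_UGF=0$ for $U\ge C_1R$. For these $U$ we have $(1+K)v_U=[K,\phi_U]v$, which is \eqref{identity}. If $W\ge4U$, then $v_W$ and $Kv_W$ are supported in $\{\tau\ge2U\}$, where $\phi_U$ vanishes. If $W\le U/16$, then $\phi_Uv_W=0$. Hence
\[
(1+K)v_U=\sum_{U/8\le W\le2U}[K,\phi_U]v_W-\sum_{W\le U/16}\phi_UKv_W .
\]
We also apply $U\partial_t$ to this equation. It commutes with $K$, and
\[
U\partial_t[K,\phi_U]v_W=[K,\phi_U]\,U\partial_tv_W+[K,\phi'(\tau/U)]v_W .
\]
Thus \eqref{invert} and Propositions \ref{near} and \ref{far} give, for $U\ge C_1R$,
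\begin{equation}\label{recursion}
e_n(U)\lesssim U^{-1/2}\sum_{U/8\le W\le2U}e_{n+5}(W)+U^{-\kappa-3/2}\sum_{W\le U}W^{3/2}\|v_W\|_{n+24}.
\end{equation}
Use \eqref{recursion} a total of $k$ times, each time on the terms of the first sum, and then use the second bound in \eqref{start}. For $U\ge8^kC_1R$ and $n+5k+19\le\nu-4$, we obtain
\begin{equation}\label{iterated}
e_n(U)\lesssim U^{1-k/2}+U^{-\kappa-3/2}\sum_{W\le2^kU}W^{3/2}\|v_W\|_{n+5k+19}.
\end{equation}

We apply \eqref{iterated} twice. First take $k=6$ and $n=\nu-53$. The first bound in \eqref{start} gives $e_{\nu-53}(U)\lesssim U^{-2}+U^{-\kappa}\lesssim U^{-2}$ for $U\ge8^6C_1R$. Using \eqref{start} for the smaller scales, we conclude that
\[
\sum_WW^{3/2}\|v_W\|_{\nu-53}\lesssim R^{3/2}.
\]
Next take $k=\lceil2\kappa\rceil+5$ and $n=12$. Then $1-k/2\le-\kappa-3/2$, and $n+5k+19\le10\kappa+61\le\nu-53$. So $e_{12}(U)\lesssim R^{3/2}U^{-\kappa-3/2}$ for $U\ge8^kC_1R$. For smaller $U$, \eqref{start} gives $e_{12}(U)\lesssim1$. In both cases,
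\begin{equation}\label{final}
e_{12}(U)\lesssim(R/U)^{\kappa+3/2}.
\end{equation}

\subsection{Pointwise Bounds}
At a given point, at most two of the functions $\partial_t^jv_U$ are nonzero, and for these $U\approx\tau$. Lemma \ref{sob} and \eqref{final} therefore give, on the support of $v$,
\[
|\partial_t^jv(t,x)|\lesssim\frac{R^{\kappa+3/2}}{t\,\tau^{\kappa+1+j}},\qquad j=0,1 .
\]
The original time variable is $t'=t-t_0$, and $u=v$ for $t'\ge0$. On the support of $v$ we have $\tau\ge R$. Hence for $t'\ge0$ we have $\la t'+r\ra\lesssim t$ and $\la t'-r\ra\lesssim\tau+R\lesssim\tau$ there. This proves \eqref{decay} with numerator $R^{\kappa+3/2}$, and Theorem \ref{main} follows. \qed

\end{document}
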